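\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\maxpara}{\mathcal{G}}

\begin{document}

\title{Invariants of symplectic parabolic subgroups by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chen, Shank and Wehlau describing the invariants of the maximal parabolic subgroups and of a Sylow $p$-subgroup of $\Sp_{2m}(\F_q)$. We deduce both from a single interpolation formula, without using any earlier computation of symplectic invariants or of the invariants of a vector and a covector. The formula holds for every parabolic subgroup. It therefore also proves a conjecture of the same authors and recovers the Carlisle--Kropholler generators.
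\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the invariants of the parabolic subgroups of a finite symplectic group by a form of Lagrange interpolation. Our main purpose is to simplify the proof of the principal result of Chen, Shank and Wehlau \cite[Theorem~5.10]{CSW}, which gives generators for the invariants of each maximal parabolic subgroup (Theorem~\ref{max_thm} below). The same argument gives their description of the Sylow invariants as a complete intersection \cite[Theorem~5.7]{CSW} (Theorem~\ref{sylow_thm}). It also proves their conjecture on arbitrary parabolic subgroups \cite[Remark~5.13]{CSW} (Theorem~\ref{main_thm}). There is no restriction on the finite field.

The proofs in \cite{CSW} use gluing to combine four substantial results. These are the Carlisle--Kropholler generators and relations for the symplectic invariants \cite[\S 8.3]{Ben}, Kemper's work on pointwise stabilisers \cite{Kem}, and the computations of the invariants of a vector and a covector by Bonnaf\'e and Kemper \cite{BK} and by Chen and Wehlau \cite{CW}. We use none of them. The only rings of invariants we take as known are the polynomial rings of Dickson, M\`ui \cite{Mui}, and Kuhn and Mitchell \cite{KM}. We also need neither the induction on the rank nor the normality argument used by Campbell, Shank and Wehlau for orthogonal groups \cite{CaSW}.

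The proof has two steps. We write down a product whose value singles out the symplectic matrices in a block triangular group, and we show that dividing by this value creates no poles in a transfer. Both steps have precedents. Recovering module generators from an identity of this kind is standard in the Galois theory of rings \cite{CHR}. Our product is modelled on the top double Schubert polynomial of Lascoux and Sch\"utzenberger (see \cite{Mac}). The second step is an explicit relative version of Broer's twisted transfer, which comes from the Dedekind different (see \cite{Bro} and \cite{BC}); we prove what we need directly. The passage through a Sylow subgroup is as in \cite{CHP}.

Let $\F_q$ have characteristic $p$, let $n=2m\geq 2$, and let $V$ be the space of column vectors $\F_q^n$. We write $S:=\F_q[V]=\F_q[z_1,\ldots,z_n]$. The group $\GL_n(\F_q)$ acts on $S$ and its field of fractions from the right by $z_a\cdot g=\sum_b g_{ab}z_b$. For subgroups $K\le L$ and a $K$-invariant rational function $\phi$, the \emph{relative transfer} $\Tr_K^L(\phi):=\sum\phi\cdot h$ is summed over the cosets $Kh$ in $L$. It is $L$-invariant. General references are \cite{Ben} for invariant theory and \cite{Tay} for the symplectic group.

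Section~\ref{tri_sec} describes the groups and recalls the classical invariants. Sections~\ref{int_sec} and~\ref{trans_sec} carry out the two steps, and Section~\ref{para_sec} deduces the theorems.

\section{Block Triangular Groups}\label{tri_sec}

For $1\le a\le n$, put $a':=n+1-a$. Let $J$ be the matrix whose non-zero entries are $J_{aa'}=1$ and $J_{a'a}=-1$ for $a\le m$, so that $\Sp_{2m}(\F_q)=\{g\mid g^TJg=J\}$. Define
$$\xi_r:=\sum_{a,b}J_{ab}\,z_az_b^{q^r}\qquad\text{and}\qquad \xi:=(\xi_1,\ldots,\xi_{n-1}).$$
Acting on $\xi_r$ by $g$ replaces $J$ with $g^TJg$, so $\xi_r$ is a symplectic invariant. The variables of \cite{CSW} are $x_a=z_a$ and $y_a=z_{a'}$ for $a\le m$. We have reversed their order, so our triangular matrices are lower triangular.

Let $U$ be the group of lower triangular unipotent matrices. Then $P:=U\cap\Sp_{2m}(\F_q)$ has order $q^{m^2}$ and is a Sylow $p$-subgroup of $\Sp_{2m}(\F_q)$. For a composition $\lambda$ of $n$ which reads the same in both directions, let $\GL_\lambda$ be the group of invertible block lower triangular matrices with block sizes $\lambda$. Up to conjugacy, the parabolic subgroups of $\Sp_{2m}(\F_q)$ are the groups $\GL_\lambda\cap\Sp_{2m}(\F_q)$. We write $\maxpara_k$ for the one given by $\lambda=(k,n-2k,k)$, omitting zero parts. Thus $\maxpara_1,\ldots,\maxpara_m$ are the maximal parabolic subgroups and $\maxpara_0=\Sp_{2m}(\F_q)$.

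\begin{notation}
From now on, $H$ is either $U$ or one of the groups $\GL_\lambda$, and
$$G:=H\cap\Sp_{2m}(\F_q).$$
Note that $P\le G$ and that $[G:P]$ is prime to $p$. Put $\epsilon:=0$ if $H$ is given as $U$ and $\epsilon:=1$ if $H$ is given as $\GL_\lambda$. Call a matrix position $(a,b)$ \emph{free} if $a>b$, or if $\epsilon=1$ and $(a,b)$ lies in a diagonal block. Then $H$ consists of the invertible matrices which agree with the identity $I$ outside the free positions.
\end{notation}

The involution $g^*:=J^{-1}g^TJ$ sends the matrix unit $E_{ab}$ to $J_{aa'}J_{bb'}E_{b'a'}$. Since $(a,b)$ is free if and only if $(b',a')$ is free, we have $H^*=H$.

\begin{lem}\label{orbit_lem}
The $P$-orbit of a non-zero linear form contains a scalar multiple of some $z_i$.
\end{lem}

\begin{proof}
Let $z_i$ be the last variable occurring in the form. For $a<i$, put $Y:=E_{ia}$ if $a=i'$ and $Y:=E_{ia}-E_{ia}^*$ otherwise. Then $Y^*=-Y$ and $Y^2=0$, so $I+cY\in P$ for $c\in\F_q$. This element sends $z_i$ to $z_i+cz_a$. Use these elements to clear the coefficients of $z_{i-1},\ldots,z_1$ in turn.
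\end{proof}

For $1\le i\le n+1$, the Dickson invariants $d_{s,i-1}$ in the variables $z_1,\ldots,z_{i-1}$ are defined by
$$F_i(t):=\prod_{u\in{\rm Span}_{\F_q}\{z_1,\ldots,z_{i-1}\}}(t+u)=\sum_{r=0}^{i-1}d_{i-1-r,\,i-1}\,t^{q^r};$$
see \cite{Wil}. Thus $d_{0,j}=1$, and we set $d_{s,j}=0$ for $s>j$. In \cite{CSW}, $d_{s,j}$ is also written $\widetilde d_{s,j}$. Observe that $F_i(z_a)=0$ for $a<i$. For $i\le n$, put $N_i:=F_i(z_i)$. The identity $F_{j+1}=F_j^q-N_j^{q-1}F_j$ gives
\begin{equation}\label{rec_eq}
d_{s,j}=d_{s,j-1}^q-N_j^{q-1}d_{s-1,j-1}\qquad(s\geq1).
\end{equation}
We use the following classical results, from \cite{Mui} and \cite[Theorem~2.2]{KM}:
\begin{equation}\label{KM_eq}
S^U=\F_q[N_1,\ldots,N_n],\qquad
S^{\GL_\lambda}=\F_q[\,d_{s,\,\lambda_1+\cdots+\lambda_j}\mid j\ge1,\ 1\le s\le\lambda_j\,].
\end{equation}
In each case the $n$ generators are algebraically independent. Note that every $d_{s,j}$ lies in $S^U$.

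\section{An Interpolation Polynomial}\label{int_sec}

In this section we use the polynomials $\xi_r\cdot h$ to test, one entry at a time, whether $h^TJh=J$. Let $X=(X_1,\ldots,X_{n-1})$ be indeterminates. Put $X_{r,r}:=0$ and $X_{r,s}=-X_{s,r}:=X_{s-r}^{q^r}$ for $0\le r<s<n$. For $1\le i<j\le n$, define
$$\Theta_{ij}(X):=\sum_{r=0}^{i-1}\sum_{s=0}^{j-1}d_{i-1-r,\,i-1}\,d_{j-1-s,\,j-1}\,X_{r,s}\in S^U[X].$$
We write $\Theta_{ij}(\xi\cdot h)$ for the result of substituting $\xi_r\cdot h$ for $X_r$, leaving the coefficients unchanged. The next identity is of the same kind as \cite[Lemma~5.9]{CSW} and the relations in \cite{BK}.

\begin{lem}\label{theta_lem}
For $h\in\GL_n(\F_q)$ and $i<j$,
$$\Theta_{ij}(\xi\cdot h)=\sum_{a\geq i,\ b\geq j}(h^TJh)_{ab}\,F_i(z_a)F_j(z_b).$$
In particular,
\begin{equation}\label{rel_eq}
\Theta_{ij}(\xi)=J_{ij}N_iN_j\qquad\text{whenever } i+j\geq n+1.
\end{equation}
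\end{lem}

\begin{proof}
Since $h^TJh$ is alternating with entries in $\F_q$, the substitution sends $X_{r,s}$ to $\sum_{a,b}(h^TJh)_{ab}z_a^{q^r}z_b^{q^s}$. It therefore sends $\Theta_{ij}$ to $\sum_{a,b}(h^TJh)_{ab}F_i(z_a)F_j(z_b)$, and the terms with $a<i$ or $b<j$ vanish. For \eqref{rel_eq}, take $h=I$ and note that $J_{ab}=0$ when $a+b>n+1$.
\end{proof}

Let $\Pi$ be the set of pairs $i<j$ for which the position $(i',j)$, or equivalently $(j',i)$, is free. Define
$$\Delta(X):=\prod_{(i,j)\in\Pi}\ \prod_{c\in\F_q\setminus\{0,\,-J_{ij}\}}
\Big(N_iN_j-c^{-1}\big(\Theta_{ij}(X)-\Theta_{ij}(\xi)\big)\Big)\in S^P[X]$$
and $\delta:=\Delta(\xi)$. Let $s_i$ be the number of free positions $(a,i)$ with $a\neq i'$. Writing $a=j'$, we see that exactly $s_i$ pairs in $\Pi$ involve $i$. Each pair contributes $q-1$ factors to $\Delta$, except that the pair $\{i,i'\}$, which occurs precisely when $\epsilon=1$, contributes $q-2$. Hence
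\begin{equation}\label{delta_eq}
\delta=\prod_{i=1}^nN_i^{\mu_i}\qquad\text{with}\qquad\mu_i:=(q-1)s_i-\epsilon.
\end{equation}

\begin{prop}\label{int_prop}
We have $\Delta(\xi\cdot h)=\delta$ for $h\in G$ and $\Delta(\xi\cdot h)=0$ for all other $h\in H$.
\end{prop}

\begin{proof}
The first statement holds because $G$ fixes $\xi$. For any other $h\in H$, the alternating matrix $A:=h^TJh-J=J(h^*h-I)$ is non-zero. Choose a non-zero entry $c=A_{ij}$ with $i<j$ and with $i+j$ as large as possible. Since $c=\pm(h^*h-I)_{i'j}$ and $h^*h\in H$, we have $(i,j)\in\Pi$. By Lemma~\ref{theta_lem} and the choice of $(i,j)$,
$$\Theta_{ij}(\xi\cdot h)-\Theta_{ij}(\xi)=cN_iN_j.$$
So a factor of $\Delta(\xi\cdot h)$ vanishes, provided that $c\neq-J_{ij}$. This is clear if $j\neq i'$, as then $J_{ij}=0$. If $j=i'$, then the invertible matrix $h^TJh$ is zero below its anti-diagonal, so its anti-diagonal entry $J_{ij}+c$ is non-zero.
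\end{proof}

\begin{exam}
Take $m=1$ and $H=\GL_2(\F_q)$. Then $\Theta_{12}=X_1$, $N_1N_2=\xi_1$ and $\xi_1\cdot h=\det(h)\xi_1$. Here $\delta=\xi_1^{q-2}$, and $\Delta/\delta$ is the Lagrange polynomial taking the value $1$ at $\xi_1$ and $0$ at the other points of $\F_q^\times\xi_1$.
\end{exam}

\section{The Twisted Transfer}\label{trans_sec}

We need the observation behind the Chevalley--Warning theorem: a polynomial of degree less than $(q-1)s$ in $s$ variables, over an $\F_q$-algebra, sums to zero on $\F_q^s$. Indeed, each of its monomials has an exponent $u$ with $0\le u<q-1$, and $\sum_{c\in\F_q}c^u=0$.

\begin{prop}\label{trans_prop}
If $f\in S^P$, then $\Tr_P^H(f/\delta)\in S^H$.
\end{prop}

\begin{proof}
Since $\delta$ is a product of linear forms, it is enough to show that $\Tr_P^H(f/\delta)$ has no pole along any non-zero linear form $\ell$. Let $H_\ell$ be the subgroup of $H$ acting trivially on $S/\ell S$. We split the sum according to the double cosets $PhH_\ell$ and show that no part has a pole along $\ell$.

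By Lemma~\ref{orbit_lem}, we may choose $h$ within $Ph$ so that $\ell\cdot h^{-1}$ is a multiple of some $z_i$. Put $L:=H_{z_i}$. Then $PhH_\ell=PLh$, and the corresponding part of the sum is $\sigma\cdot h$, where $\sigma:=\Tr_{P\cap L}^L(f/\delta)$. We must show that $\sigma$ has no pole along $z_i$.

Let $v_1,\ldots,v_n$ be the standard basis of $V$. The elements of $L$ are the matrices $g_c:=I+cv_i^T$, where $c\in V$ satisfies $c_i\neq-1$, and $c_a=0$ unless $(a,i)$ is free. Since $g_c^TJg_c-J=(Jc)v_i^T-v_i(Jc)^T$, the matrix $g_c$ is symplectic if and only if $c\in\F_qv_{i'}$. Define
$$W:={\rm Span}_{\F_q}\{v_a\mid (a,i)\text{ is free and }a\neq i'\},$$
a space of dimension $s_i$. We have $g_bg_c=g_{c+(1+c_i)b}$. Hence the $g_c$ with $c\in W$ and $c_i\neq-1$ form a set of right coset representatives for $G\cap L$ in $L$.

By \eqref{delta_eq}, $z_i$ has multiplicity $\mu_i$ in $\delta$. Therefore $\nu:=\prod_{g\in L}(\delta/z_i^{\mu_i})\cdot g$ is an $L$-invariant polynomial prime to $z_i$, and $\Tr_{P\cap L}^{G\cap L}(f/\delta)=\psi/(\nu z_i^{\mu_i})$ for some $\psi\in S$. Writing $z$ for the column of variables and applying $\Tr_{G\cap L}^L$ gives
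$$\nu z_i^{\mu_i}\sigma=\sum_{c\in W,\ c_i\neq-1}(1+c_i)^{-\mu_i}\,\psi(z+z_ic)
=\sum_{c\in W}(1+c_i)^{\epsilon}\,\psi(z+z_ic).$$
The second equality uses $-\mu_i\equiv\epsilon\pmod{q-1}$. Vectors with $c_i=-1$ occur in $W$ only when $\epsilon=1$, and then they contribute zero.

Now expand $\psi(z+z_ic)=\sum_{r\ge0}z_i^r\psi_r(z,c)$, with $\psi_r$ a polynomial homogeneous of degree $r$ in $c$. For $r<\mu_i$, the polynomial $(1+c_i)^\epsilon\psi_r$ has degree less than $\mu_i+\epsilon=(q-1)\dim W$ in $c$, so it sums to zero on $W$. Thus $\nu\sigma\in S$, and $\sigma$ has no pole along $z_i$.
\end{proof}

\section{Parabolic and Sylow Subgroups of Finite Symplectic Groups}\label{para_sec}

Expand $\Delta(X)=\sum_\alpha b_\alpha X^\alpha$ in monomials, with coefficients $b_\alpha\in S^P$.

\begin{thm}\label{main_thm}
Every $f\in S^G$ satisfies
\begin{equation}\label{main_eq}
f=\frac{1}{[G:P]}\sum_\alpha\Tr_P^H\!\left(\frac{b_\alpha f}{\delta}\right)\xi^\alpha.
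\end{equation}
Consequently $S^G=S^H[\xi_1,\ldots,\xi_{2m-1}]$. Furthermore, $S^G$ is a free $S^H$-module with a basis of monomials in the $\xi_r$, and so is Cohen--Macaulay.
\end{thm}

\begin{proof}
For $h\in H$, apply Proposition~\ref{int_prop} to $h^{-1}$, multiply by $f/\delta$, and act by $h$. This gives
$$\sum_\alpha\left(\frac{b_\alpha f}{\delta}\cdot h\right)\xi^\alpha=
\begin{cases}f&\text{if }h\in G,\\0&\text{otherwise.}\end{cases}$$
Summing over the cosets $Ph$ in $H$ proves \eqref{main_eq}. By Proposition~\ref{trans_prop}, the coefficients in \eqref{main_eq} lie in $S^H$, so the $\xi^\alpha$ span $S^G$ over $S^H$. These coefficients are $S^H$-linear in $f$, so $S^G$ is a direct summand of a free $S^H$-module of finite rank. By the graded Nakayama lemma, any minimal spanning subset of the $\xi^\alpha$ is a basis.
\end{proof}

For $H=\GL_\lambda$, this is the statement conjectured in \cite[Remark~5.13]{CSW}. To obtain \cite[Theorem~5.10]{CSW}, it remains to discard $m-k$ of the Dickson invariants.

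\begin{thm}\label{max_thm}
For $0\le k\le m$, the algebra $\F_q[V]^{\maxpara_k}$ is generated by
$$\xi_1,\ldots,\xi_{2m-1},\qquad d_{1,k},\ldots,d_{k,k},\qquad d_{1,2m-k},\ldots,d_{m-k,2m-k},\qquad d_{1,2m},\ldots,d_{k,2m}.$$
\end{thm}

\begin{proof}
Take $\lambda=(k,n-2k,k)$ and $H=\GL_\lambda$, so that $G=\maxpara_k$. Let $\mathfrak a$ be the ideal of $S^G$ generated by the listed invariants. Homogeneous generators of the augmentation ideal generate the algebra. So, by Theorem~\ref{main_thm} and \eqref{KM_eq}, it is enough to show that $d_{s,n-k}\in\mathfrak a$ for $m-k<s\le n-2k$.

By \eqref{rec_eq} and induction on $j\geq k$, each $d_{s,j}$ lies in the ideal of $S^P$ generated by $d_{1,k},\ldots,d_{k,k}$ and the products of $s$ distinct elements of $\{N_{k+1},\ldots,N_j\}$. Take $j=n-k$. The indices $k+1,\ldots,n-k$ form $m-k$ pairs $\{i,i'\}$, so for $s>m-k$ each of these products is divisible by some $N_iN_{i'}$ with $i\le m$. By \eqref{rel_eq}, $N_iN_{i'}=\Theta_{ii'}(\xi)$, and this lies in $\mathfrak aS^P$ because $\Theta_{ii'}$ has no constant term. Hence $d_{s,n-k}\in\mathfrak aS^P$. Applying the $S^G$-linear projection $[G:P]^{-1}\Tr_P^G$ gives $d_{s,n-k}\in\mathfrak a$.
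\end{proof}

\begin{rem}
The case $k=0$ is the generating set of Carlisle and Kropholler \cite[Theorem~8.3.11]{Ben}. We have neither used nor reproved their description of the relations.
\end{rem}

We finish with \cite[Theorem~5.7]{CSW}. In that paper $P$ is called $USp_{2m}$ and, for $i\le m$, the invariants $N_i$ and $N_{i'}$ are called $N(x_i)$ and $N_i(y_i)$. The closing comparison of ranks is the same as theirs.

\begin{thm}\label{sylow_thm}
The algebra $\F_q[V]^P$ is a complete intersection with generators $N_1,\ldots,N_{2m}$ and $\xi_1,\ldots,\xi_{2m-2}$.
\end{thm}

\begin{proof}
Give $X_r$ degree $q^r+1$. Let $R$ be the quotient of the polynomial ring $S^U[X]$ by the $n-1$ homogeneous elements
$$\rho_{ij}:=\Theta_{ij}(X)-J_{ij}N_iN_j\qquad(i<j\le n,\quad i+j\in\{n+1,n+2\}).$$
By \eqref{rel_eq} and Theorem~\ref{main_thm} with $H=U$, sending $X$ to $\xi$ defines a surjection $R\to S^P$.

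Modulo $N_1,\ldots,N_n$ we have $\rho_{ij}\equiv X_{j-i}^{q^{i-1}}$, and $j-i$ takes each of the values $1,\ldots,n-1$ once. Thus the $\rho_{ij}$ and the $N_a$ form a homogeneous system of parameters for $S^U[X]$, and hence a regular sequence. It follows that $R$ is a complete intersection and a free $S^U$-module of rank
$$\prod_{i=1}^mq^{i-1}\prod_{i=2}^mq^{i-1}=q^{m(m-1)}=[U:P].$$
By Galois theory this is also the rank of $S^P$ over $S^U$. The kernel of $R\to S^P$ is therefore a torsion submodule of a free module, so it is zero. Finally, $\rho_{1n}-X_{n-1}$ does not involve $X_{n-1}$. We may therefore eliminate the generator $\xi_{n-1}$ together with the relation $\rho_{1n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} D.~J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge University Press, 1993.

\bibitem{BK} C. Bonnaf\'e and G. Kemper, \emph{Some complete intersection symplectic quotients in positive characteristic: invariants of a vector and a covector}, J. Algebra 335 (2011), 96--112.

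\bibitem{Bro} A. Broer, \emph{The direct summand property in modular invariant theory}, Transform. Groups 10 (2005), 5--27.

\bibitem{BC} A. Broer and J. Chuai, \emph{Modules of covariants in modular invariant theory}, Proc. London Math. Soc. (3) 100 (2010), 705--735.

\bibitem{CHP} H.~E.~A. Campbell, I. Hughes and R.~D. Pollack, \emph{Rings of invariants and $p$-Sylow subgroups}, Canad. Math. Bull. 34 (1991), 42--47.

\bibitem{CaSW} H.~E.~A. Campbell, R.~J. Shank and D.~L. Wehlau, \emph{Invariants of finite orthogonal groups of plus type in odd characteristic}, arXiv:2407.01152.

\bibitem{CHR} S.~U. Chase, D.~K. Harrison and A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965), 15--33.

\bibitem{CSW} Y. Chen, R.~J. Shank and D.~L. Wehlau, \emph{Modular invariants of finite gluing groups}, arXiv:1910.02659.

\bibitem{CW} Y. Chen and D.~L. Wehlau, \emph{Modular invariants of a vector and a covector: a proof of a conjecture of Bonnaf\'e and Kemper}, J. Algebra 472 (2017), 195--213.

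\bibitem{Kem} G. Kemper, \emph{Loci in quotients by finite groups, pointwise stabilizers and the Buchsbaum property}, J. Reine Angew. Math. 547 (2002), 69--96.

\bibitem{KM} N.~J. Kuhn and S.~A. Mitchell, \emph{The multiplicity of the Steinberg representation of $GL_n\F_q$ in the symmetric algebra}, Proc. Amer. Math. Soc. 96 (1986), 1--6.

\bibitem{Mac} I.~G. Macdonald, \emph{Notes on Schubert polynomials}, Publications du LaCIM 6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Mui} H. M\`ui, \emph{Modular invariant theory and cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 319--369.

\bibitem{Tay} D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\bibitem{Wil} C. Wilkerson, \emph{A primer on the Dickson invariants}, Contemp. Math. 19 (1983), 421--434.

\end{thebibliography}

\end{document}
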